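\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\theoremstyle{definition}
\newtheorem*{Convs}{Conventions}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\e}{\mathbf e}
\newcommand{\Imb}{\mathrm{Imb}\,(S^1,\R^n)}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Reflections and Vassiliev classes in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Cattaneo, Cotta-Ramusino and Longoni that configuration space integrals map the cohomology of trivalent graphs injectively into the real cohomology of the space of imbeddings of $S^1$ into $\R^n$, $n>3$. Double points of an immersion are resolved by moving the two strands in complementary directions. On the resulting cycles the unwanted contributions cancel by reflections, and the period of each single graph is computed exactly, with no limiting process.
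\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the de~Rham classes which Cattaneo, Cotta-Ramusino and Longoni \cite{CCL} constructed on the space $\Imb$ of smooth imbeddings of the circle into $\R^n$, $n>3$. Our aim is to show that their nontriviality follows from an elementary symmetry.

\subsection{Main results}
Let $(\D^{k,m},\delta)$ be the complex of decorated graphs of order $k$ and degree $m$, of odd or even type according to the parity of $n$. Let $I$ be the configuration space integral built from any normalized symmetric top form on $S^{n-1}$. Both are defined below. In subsection~\ref{finale} we prove the main theorem of \cite{CCL}:

\begin{Thm}\label{main}
For every $n>3$ and every $k\geq0$, the maps
\[
I\colon \D^{k,m}\to\Omega^{(n-3)k+m}(\Imb)
\]
form a chain map, which is injective in cohomology for $m=0$.
\end{Thm}

The new ingredient is the following formula. It holds graph by graph, although the form $I(\Gamma)$ is in general not closed.

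\begin{Thm}\label{period}
Let $D$ be a chord diagram with $k\geq1$ chords which is nonzero in $\D^{k,0}$. There is a smooth cycle $Z_D\colon(S^{n-3})^k\to\Imb$ such that
\[
\int_{Z_D}I(D)=\pm|\Aut D|,\qquad \int_{Z_D}I(\Gamma)=0
\]
for every graph $\Gamma\in\D^{k,0}$ which, decorations aside, is not isomorphic to $D$.
\end{Thm}

\subsection{The setting}
The integrals go back to Kontsevich \cite{K} and to Bott and Taubes \cite{BT}. To detect their classes, one takes an immersion with $k$ double points and lifts one strand at each of them in all normal directions. The pairing with this cycle is computed in \cite[Section~6]{CCL} by a degeneration, inspired by the work of Altschuler and Freidel \cite{AF} for $n=3$. The configuration space is cut into pieces, the $2^k$ choices of lifted strands are compared by applying Stokes' theorem to the pieces, and the lifts are shrunk to zero. One must then identify the limit of integrals that become singular at the double points.

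The shortest account of this computation known to us, written for $k=2$ by Sakai \cite[\S3.3]{S}, rests on the same limit. For a nontrivalent cocycle, Longoni \cite{L} uses instead nearly planar cycles and forms concentrated near two poles. There is also a computation of the rational homology of the space of long knots in all degrees \cite{LTV}, which requires embedding calculus and the formality of the little disks operad.

We proceed differently. Since $n>3$, the normal space at a double point is a sum of two nonzero subspaces. We move one strand in the first subspace and the other strand in the second. Each of the $2k$ strands then has its own reflection of the parameter space, which affects that strand alone. If no point of a configuration lies on the strand, this reflection preserves the integrand and reverses the orientation. Hence a graph can contribute only if it has at least $2k$ vertices on the circle, that is, only if it is a chord diagram. What is left is a product of degrees of linear maps. We need no limit, no estimate, no comparison of different cycles and no special choice of the form on $S^{n-1}$.

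The closest idea we know is Goussarov's decomposition of a crossing change in $\R^3$ into two detours \cite{G} (see also \cite{BN2}), which accounts for the same doubling from $k$ to $2k$.

The other two steps use known ideas, and we include complete proofs of both. The fact that a cocycle contains a chord diagram \cite[Proposition~5.1]{CCL} is dual to Bar-Natan's reduction by the $STU$ relation \cite{BN}. The proof that $I$ is a chain map is a condensed form of the vanishing arguments of \cite{K,BT,T,CCL}. Apart from calculus on manifolds, the only result we quote is the Bott--Taubes compactification (Theorem~\ref{BT}), which is also quoted in \cite{CCL}.

\subsection{Plan of the paper}
Sections~\ref{graphs} and~\ref{integrals} define the graphs and the integrals. In Section~\ref{trivalent} we find a chord diagram in every nonzero trivalent cocycle. In Section~\ref{nontriv} we construct the cycles $Z_D$ and prove the two theorems. The Appendix contains the proof that $dI=I\delta$.

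\begin{Convs}
We assume $n>3$ and use real coefficients. The circle and $\R^n$ are oriented. Boundaries are oriented with the outward normal first, and in fiber integrals the fiber variables come first.
\end{Convs}

\section{The complex of decorated graphs}\label{graphs}

We recall the definitions of \cite{CCL}. A \emph{graph} has $q$ \emph{external} vertices on an oriented circle, $s$ \emph{internal} vertices off it, and $e$ edges. Together with the circle it is connected. The portions of the circle between two distinct consecutive external vertices are called \emph{arcs} and do not count as edges. At least one half-edge ends at each external vertex, and at least three at each internal one. Loops are allowed at external vertices only. A graph in which two edges have the same end-points is set equal to zero. Isomorphisms must preserve the orientation of the circle.

The \emph{order} and the \emph{degree} are $k=e-s$ and $m=2e-3s-q$. Thus $m\geq0$ and
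\begin{equation}\label{count}
q+s=2k-m.
\end{equation}
Graphs of degree $0$ are called \emph{trivalent}; all their valences are minimal. A \emph{chord diagram} is a trivalent graph with $s=0$.

To \emph{decorate} a graph, number the external vertices $1,\dots,q$ in cyclic order and the internal ones $q+1,\dots,q+s$.
\begin{itemize}
\item For $n$ odd, put an arrow on each edge which is not a loop. Renumbering the vertices multiplies the graph by the sign of the permutation, and reversing an arrow multiplies it by $-1$. (In \cite{CCL} a loop carries an arrow and an ordering of its half-edges. We always take these to agree, and omit both.)
\item For $n$ even, number the edges. Renumbering the external vertices or the edges multiplies the graph by the sign of the permutation. The numbering of the internal vertices is immaterial.
\end{itemize}
The space $\D^{k,m}$ is spanned by the decorated graphs of order $k$ and degree $m$, modulo these relations. It has a basis with one element for each isomorphism class of graphs having no multiple edge and no automorphism of sign $-1$.

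The coboundary operator is
\[
\delta\Gamma=\sum_c\sigma(c)\,\Gamma/c,
\]
where $c$ runs over the arcs and over the edges with at least one internal end-point. In the contracted graph $\Gamma/c$ the new vertex takes the smaller of the two old labels, and gaps in the numberings are closed up. For $n$ odd, an edge that becomes a loop is first directed like the contracted arc. If $c$ is an arc from $i$ to $j$, or if $n$ is odd and $c$ is an edge from $i$ to $j$, then
\[
\sigma(c)=(-1)^j\quad\text{for }j>i,\qquad \sigma(c)=(-1)^{i+1}\quad\text{for }j<i.
\]
If $n$ is even and $c$ is the edge numbered $\alpha$, then $\sigma(c)=(-1)^{\alpha+q+1}$.

These signs have an intrinsic meaning. Let $W(\Gamma)$ be the vector space whose ordered basis consists of the vertices ($n$ odd), or of the external vertices followed by the edges ($n$ even). Put $\xi_c=[i]-[j]$, respectively $\xi_c=[\alpha]$, in the two cases of the sign rule. Then $W(\Gamma/c)=W(\Gamma)/\R\xi_c$, and $\sigma(c)$ is the sign of the basis of $W(\Gamma)$ formed by $\xi_c$ followed by the basis of $W(\Gamma/c)$. Hence each term $\sigma(c)\,\Gamma/c$ behaves exactly like $\Gamma$ under a change of decoration. In particular $\delta\colon\D^{k,m}\to\D^{k,m+1}$ is well defined. The identity $\delta^2=0$, which the wording of Theorem~\ref{main} presupposes, is not used in our proofs.

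\section{The Bott--Taubes construction}\label{integrals}

\subsection{Configuration spaces}
For $K\in\Imb$, let $C^0_{q,s}(K)$ be the set of tuples
\[
(t_1,\dots,t_q;\,x_{q+1},\dots,x_{q+s})\in(S^1)^q\times(\R^n)^s
\]
such that the $t_i$ are in cyclic order and, putting $x_i=K(t_i)$ for $i\leq q$, all the points $x_i$ are distinct. It is oriented by the order of the factors. These manifolds are the fibers of a bundle $C^0_{q,s}\to\Imb$. On it we have the \emph{directions}
\[
\phi_{ij}=\frac{x_j-x_i}{|x_j-x_i|}\quad(i\neq j),\qquad
\phi_{ii}=\frac{\dot K(t_i)}{|\dot K(t_i)|}\quad(i\leq q).
\]
The following is due to Bott and Taubes \cite[Appendix]{BT}, who build on \cite{FM,AS}. See also the exposition in \cite[Sections~3 and~4]{V}.

\begin{Thm}\label{BT}
The bundle $C^0_{q,s}$ is the fiberwise interior of a smooth bundle $C_{q,s}$ whose fibers are compact manifolds with corners. The directions extend smoothly to $C_{q,s}$. The open faces of codimension one are of two kinds.
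\begin{itemize}
\item[(a)] A nonempty set $S$ of internal vertices escapes to infinity. The face records the configuration of the other vertices, together with distinct points $y_i\in\R^n\setminus\{0\}$, $i\in S$, up to positive scaling. Directions involving a vertex of $S$ are computed from $y$, with $y_j=0$ for $j\notin S$.
\item[(b)] A set $S$ of at least two vertices collides; its external vertices, if any, form a consecutive string. The face records a configuration in which $S$ is replaced by one vertex, together with distinct points $y_i\in\R^n$, $i\in S$, up to translation and positive scaling. If $S$ has external vertices, the new vertex is external, and their $y_i$ lie in order on a line directed by the unit tangent $\tau$ to $K$ at that vertex. Directions between distinct vertices of $S$ are computed from $y$, and all the others from the first configuration.
\end{itemize}
\end{Thm}

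\subsection{Forms on the space of imbeddings}
Fix a top form $v$ on $S^{n-1}$ of integral $1$ which is \emph{symmetric}, meaning that the antipodal map pulls it back to $(-1)^nv$. The \emph{tautological forms} $\theta_{ij}=\phi_{ij}^*v$ are closed and have square zero, and $\theta_{ji}=(-1)^n\theta_{ij}$ for $i\ne j$.

For a decorated graph $\Gamma$, let $\omega_\Gamma$ be the product of the $\theta_{ij}$ over its edges, following the arrows ($n$ odd) or the numbering ($n$ even). Put $\nu=q+s$ for $n$ odd and $\nu=q$ for $n$ even, and define
\begin{equation}\label{defI}
I(\Gamma)=(-1)^{\nu(\nu-1)/2}\int_{C_{q,s}}\omega_\Gamma ,
\end{equation}
the integral being along the fiber. This is the integral of \cite{CCL}; the prefactor only fixes the orientation convention. The bare circle is sent to $1$.

A change of decoration changes the integral by the same sign as the graph, so $I$ is defined on $\D^{k,m}$. The degree of $I(\Gamma)$ is $(n-1)e-q-ns=(n-3)k+m$. By compactness, the integral of $I(\Gamma)$ over a compact family of imbeddings is an absolutely convergent integral over the family of open configuration spaces. We may therefore cut it into measurable pieces.

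\section{Cocycles of trivalent graphs}\label{trivalent}

\begin{Prop}\label{chord}
If $\Lambda\in\D^{k,0}$ is nonzero and $\delta\Lambda=0$, then some chord diagram has a nonzero coefficient in $\Lambda$.
\end{Prop}

\begin{proof}
Call an edge a \emph{leg} if it joins an external vertex to an internal one. Suppose that a graph $\Gamma'$ of degree $1$ has an external vertex at which two distinct edges end. Pulling their junction off the circle gives a trivalent graph $\Gamma$ with a new leg $c$. Choose the sign of $\Gamma$ so that $\sigma(c)\,\Gamma/c=\Gamma'$, and set $h\Gamma'=\Gamma$. On all other graphs of degree $1$ set $h=0$. By the last paragraph of Section~\ref{graphs}, this defines a linear map $h\colon\D^{k,1}\to\D^{k,0}$.

Let $\Gamma$ be trivalent, with $s$ internal vertices and $\ell(\Gamma)$ legs. The contraction of a leg creates no multiple edge and is undone by $h$. The contraction of an edge between internal vertices is killed by $h$. The contraction of an arc does not change $s$. Therefore
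\[
h\delta\Gamma=\ell(\Gamma)\,\Gamma+(\text{graphs with $s+1$ internal vertices}).
\]
Choose a graph $\Gamma$ with coefficient $\lambda\neq0$ in $\Lambda$ and with $s$ as small as possible. Its coefficient in $h\delta\Lambda=0$ is $\ell(\Gamma)\lambda$. So $\Gamma$ has no legs and, being connected, no internal vertices.
\end{proof}

\section{Reflections and nontrivial classes in $H^*(\Imb)$}\label{nontriv}

\subsection{The cycle of a chord diagram}
Let $D$ have vertices $1,\dots,2k$ and chords $\{a_j,b_j\}$, $j=1,\dots,k$. Take disjoint closed intervals $J_1,\dots,J_{2k}$ in cyclic order on $S^1$, each parametrized by $[-1,1]$. Take also $k$ disjoint closed balls of radius $2$ in $\R^n$, with centers $p_j$. Let $\e_1,\dots,\e_n$ be the standard basis.

Choose an immersion $\gamma\colon S^1\to\R^n$ which meets the $j$th ball exactly in its two diameters parallel to $\e_1$ and $\e_2$, has no multiple points other than the double points $p_j$, and satisfies
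\[
\gamma(t)=p_j+t\,\e_1\ \text{ on }J_{a_j},\qquad
\gamma(t)=p_j+t\,\e_2\ \text{ on }J_{b_j}.
\]
To obtain it, join the ends of the diameters in the required order by disjoint paths outside the balls.

Let $B$ be the closed unit ball in the span of $\e_3,\dots,\e_n$. Write $z\in B$ as
\[
z=z'+z'',\qquad z'\in\langle\e_3\rangle,\quad z''\in\langle\e_4,\dots,\e_n\rangle.
\]
Fix a smooth function $\beta\colon\R\to[0,1]$ supported in $(-1,1)$, with $\beta(0)=1$. For $\mathbf z=(z_1,\dots,z_k)\in B^k$ define
\begin{equation}\label{cycle}
K_{\mathbf z}(t)=
\begin{cases}
\gamma(t)+\beta(t)\,z_j' & \text{on }J_{a_j},\\
\gamma(t)-\beta(t)\,z_j'' & \text{on }J_{b_j},\\
\gamma(t) & \text{elsewhere.}
\end{cases}
\end{equation}
The two displaced diameters are imbedded and stay in their ball. They lie in complementary affine subspaces through $p_j$, so they meet only when $z_j=0$. Hence $\mathbf z\mapsto K_{\mathbf z}$ restricts to a smooth map
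\[
Z_D\colon P=(\partial B)^k=(S^{n-3})^k\to\Imb .
\]

Let $\rho_{a_j}$ be the reflection of $B^k$ which changes the sign of the $\e_3$-coordinate of $z_j$. Let $\rho_{b_j}$ change the sign of its $\e_4$-coordinate; here we use $n>3$. Each of these $2k$ reflections reverses the orientation of $P$, and
\begin{equation}\label{key}
K_{\rho_a\mathbf z}(t)=K_{\mathbf z}(t)\qquad\text{for all $t$ outside the interior of $J_a$.}
\end{equation}

\begin{Rem}
Replacing the displacements $z_j'$ and $-z_j''$ by $z_j'+u z_j''$ and $-(1-u)z_j''$, $0\leq u\leq1$, deforms $Z_D$ into the usual cycle, in which only one strand is lifted at each double point. So we have changed only the representative of the homology class. We will not need this fact.
\end{Rem}

\subsection{Proof of Theorem~\ref{period}}
Let $\Gamma$ be a trivalent graph of order $k$. Up to an overall sign, $\int_{Z_D}I(\Gamma)$ is the integral of $\omega_\Gamma$ over
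\[
X=\{(\mathbf z,\mathbf t,\mathbf x):\ \mathbf z\in P,\ (\mathbf t,\mathbf x)\in C^0_{q,s}(K_{\mathbf z})\}
\subset P\times(S^1)^q\times(\R^n)^s .
\]

\begin{Lem}\label{empty}
The part of $X$ where some interval $J_a$ contains none of the $t_i$ contributes zero.
\end{Lem}

\begin{proof}
This part is the disjoint union of the sets $X_a$ on which $J_a$ is the first such interval. By \eqref{key}, the involution $(\mathbf z,\mathbf t,\mathbf x)\mapsto(\rho_a\mathbf z,\mathbf t,\mathbf x)$ maps $X_a$ to itself and preserves all the directions, hence also $\omega_\Gamma$. It reverses the orientation. So $\int_{X_a}\omega_\Gamma=0$.
\end{proof}

If $\Gamma$ has an internal vertex, then $q<2k$ by \eqref{count}. Some interval is then always empty, and the period vanishes.

Now let $\Gamma$ be a chord diagram. Only the configurations with exactly one point in each interval remain. They form $2k$ components, which differ by cyclic renumberings. Let $M$ be the component where $t_a\in J_a$ for all $a$.

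\begin{Lem}\label{box}
The integral $\int_M\omega_\Gamma$ is $\pm1$ if the chords of $\Gamma$ are the pairs $\{a_j,b_j\}$, and $0$ otherwise.
\end{Lem}

\begin{proof}
Consider the $n$-dimensional boxes $Q_j=J_{a_j}\times J_{b_j}\times B$. By \eqref{cycle}, the points $x_{a_j}$ and $x_{b_j}$ are functions of $(t,u,z)\in Q_j$ with values in the $j$th ball, and
\[
x_{a_j}-x_{b_j}=t\,\e_1-u\,\e_2+\beta(t)z'+\beta(u)z''.
\]
This map vanishes only at the center of $Q_j$. The same holds along its straight-line homotopy to the linear isomorphism $(t,u,z)\mapsto t\,\e_1-u\,\e_2+z$. Therefore $\omega_\Gamma$ is defined on $\prod_j\partial Q_j$, and
\begin{equation}\label{degree}
\int_{\partial Q_j}\theta_{a_jb_j}=\pm1 .
\end{equation}

The cycle $\prod_j\partial Q_j$ is a sum of products of faces, one of which is $M=\prod_j(J_{a_j}\times J_{b_j}\times\partial B)$. On each of the others, some $t_a$ is an end-point of $J_a$. Then $\rho_a$ maps this product to itself, reverses its orientation, and preserves $\omega_\Gamma$ by \eqref{key}. Hence
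\[
\int_M\omega_\Gamma=\pm\int_{\prod_j\partial Q_j}\omega_\Gamma .
\]
If the chords of $\Gamma$ are the pairs $\{a_j,b_j\}$, this is $\pm1$ by \eqref{degree}. If some $\{a_j,b_j\}$ is not a chord of $\Gamma$, then $\omega_\Gamma$ extends as a closed form to $Q_j\times\prod_{i\neq j}\partial Q_i$, and the integral vanishes by Stokes' theorem.
\end{proof}

The contribution of any other component is that of $M$ for a cyclic renumbering of $\Gamma$, multiplied by the sign which this renumbering carries in $\D^{k,0}$. So the period vanishes unless some rotation takes the chords of $\Gamma$ to those of $D$. For $\Gamma=D$ these rotations are the automorphisms of $D$. They all have sign $+1$, because $D\neq0$ in $\D^{k,0}$, so they all contribute the same number $\pm1$. This proves Theorem~\ref{period}. \qed

\subsection{Proof of Theorem~\ref{main}}\label{finale}
The identity $dI=I\delta$ is Proposition~\ref{chain}. There are no graphs of negative degree, so the cohomology for $m=0$ is the kernel of $\delta$ on $\D^{k,0}$. For $k=0$ the only graph is the bare circle, whose image is the nonzero class $1$.

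Let $k\geq1$ and let $\Lambda\in\D^{k,0}$ be a nonzero cocycle. By Proposition~\ref{chord}, a chord diagram $D$ occurs in $\Lambda$ with coefficient $\lambda\neq0$. By Theorem~\ref{period},
\[
\int_{Z_D}I(\Lambda)=\pm\lambda\,|\Aut D|\neq0 .
\]
Since $P$ is a closed manifold, $I(\Lambda)$ is not exact. \qed

\appendix
\section{Integrals along the boundary}

The form $\omega_\Gamma$ is closed, and the dimension $q+ns$ of the fiber has the parity of $\nu$. Stokes' formula therefore reads
\begin{equation}\label{stokes}
d\int_{C_{q,s}}\omega_\Gamma=(-1)^{\nu+1}\int_{\partial C_{q,s}}\omega_\Gamma .
\end{equation}
A face is \emph{principal} if it is a collision of exactly two vertices.

\subsection{The vanishing lemma}

\begin{Lem}\label{vanish}
Only principal faces contribute to \eqref{stokes}.
\end{Lem}

\begin{proof}
Suppose that $S$ escapes to infinity. At least $3|S|/2$ edges meet $S$. The product of their forms is pulled back from the space of the $y$'s, whose dimension is $n|S|-1<\frac32(n-1)|S|$. So this product is zero.

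Suppose now that $S$ collides and $|S|\geq3$. Call an edge \emph{inner} if it joins two distinct vertices of $S$. Only the forms of inner edges depend on $y$. We distinguish three cases.

(i) \emph{Some $i\in S$ has no inner edge, or is internal and has just one.} Then $y_i$ can be moved without changing the direction of any edge: along its inner edge if there is one, along $\tau$ if $i$ is external, and arbitrarily otherwise. At least two other points of $S$ stay fixed, so this motion is not induced by translations and scalings. It gives a nonzero vector tangent to the fiber whose contraction with $\omega_\Gamma$ is zero. Hence the fiber integral vanishes.

(ii) \emph{Some internal $i\in S$ has exactly two inner edges}, leading to $j$ and $l$. Fix translations and scalings by means of the points other than $y_i$, and apply Kontsevich's involution \cite{K}
\[
y_i\mapsto y_j+y_l-y_i ,
\]
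which is defined outside a null set of the fiber. It multiplies the orientation by $(-1)^n$. It exchanges $\theta_{ji}$ with $\theta_{il}$ and fixes the other factors, so it multiplies $\omega_\Gamma$ by $(-1)^{n-1}$. The fiber integral thus equals its own negative.

(iii) \emph{Neither of the above holds.} Let $S$ have $q'$ external and $s'$ internal vertices. There are at least $(q'+3s')/2$ inner edges, so the product of their forms has degree at least
\[
\frac{n-1}2\,(q'+3s')=q'+ns'+\frac{n-3}2\,|S|>q'+ns'+n-3 .
\]
If $q'>0$, this product is pulled back from the space of pairs $(\tau,y)$, of dimension $(n-1)+(q'+ns'-2)$. If $q'=0$, it is pulled back from the space of the $y$'s, of dimension $ns'-n-1$. In both cases the degree exceeds the dimension, and the product is zero.
\end{proof}

\subsection{Principal faces}

\begin{Prop}\label{chain}
For every graph $\Gamma$ we have $dI(\Gamma)=I(\delta\Gamma)$.
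\end{Prop}

\begin{proof}
Consider first the collision of two external vertices along an arc $c$ from $i$ to $j$. The face is the configuration space of $\Gamma/c$. An edge from $i$ to $j$ acquires the direction $\tau$, so $\omega_\Gamma$ restricts to $\omega_{\Gamma/c}$. The outward conormal is $dt_i-dt_j$. By the description of the signs through $\xi_c$, the boundary orientation is $\sigma(c)$ times the standard one. So this face gives $\sigma(c)\int\omega_{\Gamma/c}$.

Consider next the collision of $i<j$ with $j$ internal. Write $x_j=x_i+ru$ with $u\in S^{n-1}$, so that the outward conormal is $-dr$. The face is the product of $S^{n-1}$ with the configuration space in which $j$ is omitted. Its orientation is the product orientation multiplied by $(-1)^j$ for $n$ odd, and by $-1$ for $n$ even. If no edge joins $i$ and $j$, the integrand is pulled back from the second factor, and the integral is zero. If an edge $c$ joins them, its form is integrated over $S^{n-1}$. For $n$ odd this gives $\sigma(c)\int\omega_{\Gamma/c}$. For $n$ even, if $c$ is numbered $\alpha$, moving its form to the front costs $(-1)^{\alpha-1}$, and we get $(-1)^\alpha\int\omega_{\Gamma/c}$.

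In all cases, if $\Gamma/c$ has a multiple edge, the integrand contains the square of a tautological form and vanishes.

It remains to insert the signs of \eqref{defI} and \eqref{stokes}. For an arc, or for an edge when $n$ is odd, $\nu$ drops by one, and
\[
(-1)^{\nu(\nu-1)/2}(-1)^{\nu+1}=(-1)^{(\nu-1)(\nu-2)/2}.
\]
For an edge when $n$ is even, $\nu=q$ is unchanged, and $(-1)^{q+1}(-1)^\alpha=\sigma(c)$. So each $c$ contributes $\sigma(c)\,I(\Gamma/c)$ to $dI(\Gamma)$. By Lemma~\ref{vanish} there are no other terms.
\end{proof}

\end{document}
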